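\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{THE ACTIVE GRAVITATIONAL MASS OF A HEAT CONDUCTING SPHERE DURING AND AFTER THERMAL RELAXATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the active gravitational mass of a relativistic heat conducting sphere depends on the parameter $\alpha=\kappa T/[\tau(\rho+P)]$ once the sphere has left equilibrium. For small prescribed motions of an insulated surface, the mass is given at all times by a minimum principle, and on the relaxation time scale by an explicit memory integral. For a prescribed initial state we obtain an explicit expression on that time scale, valid for finite departures from equilibrium.

For every thermodynamically stable equation of state and any radial dependence of $\alpha\le1$, an increase of $\alpha$ lowers, or leaves unchanged, the active mass of a sphere in a given exponential collapse. On the relaxation time scale the same holds for any non-weakening inward acceleration. This is opposite to the trend inferred by Herrera and Di Prisco. Instability is nevertheless enhanced, by an amount which we bound.
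\end{abstract}

\section{Introduction}

When a heat conducting fluid leaves hydrostatic equilibrium, the inertial mass density in its equation of motion carries a factor $1-\alpha$ \cite{Heetal,HeMa}, where
\begin{equation}
\alpha=\frac{\kappa T}{\tau(\rho+P)} .
\end{equation}
Here $\kappa$ is the thermal conductivity, $T$ the temperature, $\tau$ the relaxation time, $\rho$ the energy density and $P$ the pressure. The value $\alpha=1$ is known as the critical point.

Herrera and Di Prisco \cite{HeDP} found the same factor in the active gravitational mass (Tolman mass \cite{To}). At the instant of departure, their expression for a core of radius $r$ contains the term
\begin{equation}
4\pi r^3\int_r^{r_\Sigma}e^\lambda(\rho+P)\,\dot\omega\,(1-\alpha)\,dr ,
\label{old}
\end{equation}
where $\omega$ is the fluid velocity and $r_\Sigma$ the radius of the sphere. They inferred that a larger $\alpha$ gives a collapsing core a larger active mass, and so makes it more unstable.

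The factor was later shown to be present throughout the evolution and to multiply the gravitational force term too \cite{HeSa,He06}. It has been extended to viscous fluids \cite{HDFT} and proposed as the cause of a bounce \cite{HDB}. More recently, radial oscillations with causal heat conduction have been studied for weak dissipation \cite{CaYu} and numerically \cite{Gu}. To our knowledge, none of these works determines how the Tolman mass of a solution depends on $\alpha$.

This dependence cannot be read off from (\ref{old}). By the equation of motion in \cite{HeDP}, the product $(\rho+P)(1-\alpha)\dot\omega$ is fixed by the initial force. It does not change if $\alpha$ is varied in a given initial state, whereas varying $\alpha$ at fixed $\dot\omega(r)$ changes the initial state as well. One has to solve for the evolution.

We shall do so for two comparisons. In the first, two spheres with different $\alpha$ start from the same equilibrium and their surfaces undergo the same motion. The resulting expressions, (\ref{mTs}) and (\ref{kernel}), yield an ordering of the masses which is independent of the equation of state, and opposite to the one suggested by (\ref{old}). In the second, the spheres start from the same non-equilibrium state. The result is (\ref{mTfin}), and the sign for a collapsing inner core is decided by $(\partial P/\partial n)_\rho$, where $n$ is the baryon density.

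Sections 2 and 3 collect the field and transport equations, and section 4 treats small departures from equilibrium. The first comparison occupies sections 5 and 6, and the second one section 7. The last section interprets the results and states their limits.

\section{Field Equations and Conventions.}

We take a non-viscous fluid with isotropic pressure and radial heat flux $q$. The line element is
\begin{equation}
ds^2=N^2dt^2-a^2dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad N=e^{\nu/2},\quad a=e^{\lambda/2}.
\end{equation}
Let $\omega$ be the velocity of the fluid relative to observers at fixed $r$ \cite{Bo}, and let $w=\rho+P$. The energy density, radial pressure, energy flux and baryon density seen by those observers are
\begin{equation}
E=\rho+K,\quad p=P+K,\quad j=\frac{w\omega+q(1+\omega^2)}{1-\omega^2},\quad \bar n=\frac{n}{\sqrt{1-\omega^2}},
\label{Epj}
\end{equation}
with $K=(w\omega^2+2q\omega)/(1-\omega^2)$.

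Writing $a^{-2}=1-2m/r$, and using dots and primes for $\partial_t$ and $\partial_r$, the Einstein equations give
\begin{equation}
m'=4\pi r^2E,\qquad \dot m=-4\pi r^2\frac Na\,j,
\label{m}
\end{equation}
\begin{equation}
\frac{N'}{N}=\frac{a^2}{r^2}(m+4\pi r^3p),\qquad (\ln Na)'=4\pi ra^2(E+p).
\label{N}
\end{equation}
The conservation of momentum and of baryon number read
\begin{equation}
\frac{\partial_t(a^2j)}{Na}+p'+(E+p)\frac{N'}{N}+\frac{2(p-P)}{r}=0,
\label{mom}
\end{equation}
\begin{equation}
\partial_t(a\bar n)+\frac1{r^2}(r^2N\bar n\omega)'=0 .
\label{bar}
\end{equation}
The Tolman mass within radius $r$ is \cite{To,HeDP}
\begin{equation}
m_T=Na\,(m+4\pi r^3p).
\label{mT}
\end{equation}
As in \cite{HeDP}, time is normalized by $Na=1$ on the boundary $\Sigma$.

The equation of state is given by a smooth entropy density $S(\rho,n)$, with $w$, $n$ and $T$ positive. Subscripts $\rho$ and $n$ denote derivatives with respect to these two variables. With $\mu$ the chemical potential and $\psi=\mu/T$,
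\begin{equation}
dS=\frac{d\rho}{T}-\psi\,dn,\qquad dP=w\frac{dT}{T}+nT\,d\psi,\qquad w\psi_\rho+n\psi_n=\frac{P_n}{T}.
\label{thermo}
\end{equation}
The third relation follows from the first two and $\psi_\rho=-(1/T)_n$.

Two sound speeds will appear, the adiabatic one and the one at constant $\psi$:
\begin{equation}
c_0^2=P_\rho+\frac nwP_n,\qquad c_1^2=c_0^2-\frac{P_n^2}{wT\psi_n}.
\end{equation}
We assume thermodynamic stability, that is, a negative definite Hessian of $S$. This amounts to $\psi_n>0$ and $c_1^2>0$. Hence $c_1\le c_0$, with equality only if $P_n=0$.

\section{Heat Transport Equation.}

The flux obeys the Israel--Stewart equation \cite{IS} used in \cite{HeDP}. Its radial projection is
\begin{equation}
\tau u^\mu q_{,\mu}+q=-\kappa\left(e^\mu T_{,\mu}+T{\cal A}\right)-\frac12\kappa T^2\left(\frac{\tau u^\mu}{\kappa T^2}\right)_{;\mu}q ,
\label{IS}
\end{equation}
where $u^\mu$ is the four-velocity, $e^\mu$ the outward unit vector orthogonal to it, and ${\cal A}$ the outward proper acceleration.

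To first order in $\omega$ and $q$, equations (\ref{mom}) and (\ref{IS}) become
\begin{equation}
w\dot\omega+\dot q=-\frac NaR,\qquad
\frac{\tau}{N}\dot q+q=-\kappa T\left[\frac{(\ln TN)'}{a}+\frac{\dot\omega}{N}\right].
\label{lin}
\end{equation}
By (\ref{thermo}), the total inward force is
\begin{equation}
R\equiv P'+w\frac{N'}{N}=w(\ln TN)'+nT\psi' .
\label{R}
\end{equation}
Eliminating $\dot\omega$ gives
\begin{equation}
\frac{\tau(1-\alpha)}{N}\,\dot q+q=\frac{\kappa nT^2}{wa}\,\psi' .
\label{q}
\end{equation}
The replacement of $\tau$ by $\tau(1-\alpha)$ is the known relation between the Eckart and Landau forms of the theory \cite{Mo,GAH}.

To compare fluids we must say how $\alpha$ is raised. Fluids I and II will have the same equation of state and smooth coefficients satisfying, at every $r$,
\begin{equation}
0<\alpha_{\rm I}\le\alpha_{\rm II}\le1,\qquad 0<\kappa_{\rm I}\le\kappa_{\rm II}.
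\label{order}
\end{equation}
This covers lowering $\tau$ at fixed $\kappa$ as well as raising $\kappa$ at fixed $\tau$.

\section{Small Departures from Equilibrium.}

Consider a regular static sphere in thermal equilibrium, so that $TN$ and $\psi$ are constant. Its surface is insulated and is given a small displacement $\xi(t)$ by an external pressure. We work to first order in $\xi$, and all coefficients refer to the static sphere.

Introduce an energy displacement $\zeta$ and, following Biot \cite{Bi}, a heat displacement $Y$. Both vanish in the initial equilibrium, and
\begin{equation}
\dot\zeta=\frac{Nj}{aw},\qquad \dot Y=\frac{r^2Nn}{w}\,q,\qquad Z\equiv\frac{r^2\zeta}{N},\qquad X\equiv\begin{pmatrix}Z\\Y\end{pmatrix}.
\end{equation}
On $\Sigma$ we have $Y=0$ and $\zeta=\xi$. Let $\delta$ denote a change at fixed $r$, and let $\Delta f=\delta f+\zeta f'$.

From (\ref{m}) and (\ref{N}),
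\begin{equation}
\delta m=-4\pi r^2w\zeta,\qquad \delta a/a=-\zeta\,(\ln Na)' .
\label{dm}
\end{equation}
Then (\ref{m}) and (\ref{bar}), with $\omega=(j-q)/w$, give
\begin{equation}
\Delta\rho=-\frac{wN}{r^2}Z',\qquad \Delta n=-\frac{nN}{r^2}Z'+\frac{Y'}{r^2a}.
\end{equation}
Using (\ref{thermo}) we obtain
\begin{equation}
\begin{pmatrix}-N^2a\,\Delta P\\ NT\,\delta\psi\end{pmatrix}={\bf A}X',\qquad
{\bf A}=\frac1{r^2}\begin{pmatrix}N^3awc_0^2&-N^2P_n\\-N^2P_n&NT\psi_n/a\end{pmatrix}.
\label{A}
\end{equation}
This matrix is positive definite, since $\det{\bf A}=N^4wT\psi_nc_1^2/r^4$.

Next, (\ref{N}) gives $\delta(N'/N)=(\nu'+1/r)\,\delta a/a+4\pi ra^2\delta P$. We insert this in (\ref{mom}) and eliminate $\nu''$ with the static identity $(r^2N'/a)'=4\pi r^2Na(\rho+3P)$. The result is Chandrasekhar's equation \cite{Ch}, with a non-adiabatic $\Delta P$:
\begin{equation}
\frac{wa^2}{N^2}\ddot\zeta=-\frac{(N^2a\,\Delta P)'}{N^2a}+w\zeta\left(\frac{\nu'^2}{4}+\frac{2\nu'}{r}-8\pi a^2P\right).
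\end{equation}
Together with (\ref{q}) it forms the symmetric system
\begin{equation}
{\bf M}\ddot X+{\bf D}\dot X=({\bf A}X')'+{\bf V}X .
\label{sys}
\end{equation}
The matrices ${\bf M}$, ${\bf D}$ and ${\bf V}$ are diagonal, and their non-zero entries are
\begin{equation}
M_{11}=\frac{wNa^3}{r^2},\qquad M_{22}=\frac{wa}{Nn^2r^2}\,\frac{1-\alpha}{\alpha},\qquad D_{22}=\frac{w^2a}{\kappa Tn^2r^2},
\label{MD}
\end{equation}
\begin{equation}
V_{11}=\frac{wN^3a}{r^2}\left(\frac{\nu'^2}{4}+\frac{2\nu'}{r}-8\pi a^2P\right).
\end{equation}
All four matrices become smooth on $[0,r_\Sigma]$ when multiplied by $r^2$.

For a time dependence $e^{st}$, equation (\ref{sys}) is associated with the bilinear form
\begin{equation}
Q_s(X,\tilde X)=\int_0^{r_\Sigma}\left[X'^T{\bf A}\tilde X'+X^T(s^2{\bf M}+s{\bf D}-{\bf V})\tilde X\right]dr .
\end{equation}
It is defined on the space $H$ of pairs with $\int(|X'|^2+|X|^2)r^{-2}dr<\infty$. Solutions in $H$ are $O(r^3)$ at the centre, hence regular. Let $H_0$ be the subspace with $X(r_\Sigma)=0$.

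Define $s_0$ as the least $s\ge0$ for which
\begin{equation}
\int_0^{r_\Sigma}\left[X'^T{\bf A}X'+(s^2M_{11}-V_{11})Z^2\right]dr\ge0\quad\hbox{on }H_0 .
\label{s0}
\end{equation}
It is finite because $V_{11}/M_{11}$ is bounded, and it is independent of $\kappa$ and $\tau$. Since $r^2{\bf A}$ is uniformly positive, the form in (\ref{s0}) is coercive on $H_0$ for $s>s_0$.

For complex $s$ we use the device of Bamberger and Ha Duong \cite{BH}:
\begin{align}
{\rm Re}\,[\bar s\,Q_s(X,\bar X)]={}&{\rm Re}\,s\int\left[X'^T{\bf A}\bar X'+X^T(|s|^2{\bf M}-{\bf V})\bar X\right]dr\nonumber\\
&+|s|^2\int X^T{\bf D}\bar X\,dr .
\label{coer}
\end{align}
If $\alpha\le1$ and ${\rm Re}\,s>s_0$, this is coercive on $H_0$. The Lax--Milgram lemma then provides a unique solution $X_s\in H$ with $X_s(r_\Sigma)=(1,0)^T$. It is holomorphic in $s$, and polynomially bounded in each half plane ${\rm Re}\,s\ge s_1>s_0$.

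Laplace inversion therefore gives the response at all times to any smooth $\xi$ which vanishes for $t\le0$ and has polynomially bounded derivatives. This remains true if $\alpha=1$ in part or all of the sphere.

\section{The Tolman mass}

We evaluate (\ref{mT}) just inside $\Sigma$. There (\ref{dm}) gives $\Delta m=-4\pi r^2P\xi$, so that
\begin{equation}
\Delta m_T=8\pi r_\Sigma^2P\,\xi+4\pi r_\Sigma^3\,\Delta P .
\end{equation}
Let $\Lambda(s)$ be the first component of ${\bf A}X_s'$ on $\Sigma$. Integration by parts shows that
\begin{equation}
\Lambda(s)=Q_s(X_s,\tilde X)\quad\hbox{for every $\tilde X\in H$ with }\tilde X(r_\Sigma)=(1,0)^T .
\label{Lam}
\end{equation}
Denoting Laplace transforms by a hat, (\ref{A}) yields
\begin{equation}
\widehat{\Delta m_T}(s)=\left[8\pi r^2P-\frac{4\pi r^5}{N^2}\,\Lambda(s)\right]_\Sigma\hat\xi(s).
\label{mTs}
\end{equation}
The same bracket gives the response to $\xi=e^{st}$.

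For real $s>s_0$ the form $Q_s$ is positive on $H_0$, and $X_s$ is orthogonal to $H_0$ with respect to it. Hence
\begin{equation}
\Lambda(s)=\min\left\{Q_s(X,X):\ X\in H,\ X(r_\Sigma)=(1,0)^T\right\},
\label{min}
\end{equation}
a minimum principle of the kind known in elastodynamics \cite{BG}.

The transport coefficients enter (\ref{min}) only through $M_{22}$ and $D_{22}$. By (\ref{MD}) and (\ref{order}), neither is larger for fluid II than for fluid I. Taking the minimizer of I as a trial function for II, we find
\begin{equation}
\Lambda_{\rm I}-\Lambda_{\rm II}\ge\int_0^{r_\Sigma}\left[s^2(M_{22}^{\rm I}-M_{22}^{\rm II})+s(D_{22}^{\rm I}-D_{22}^{\rm II})\right]Y_{\rm I}^2\,dr\ge0 .
\end{equation}
Substitution in (\ref{mTs}) proves our first result.

\medskip\noindent
{\it Let two spheres obeying (\ref{order}) leave the same equilibrium with the same surface motion. If $\xi=-\int e^{st}d\varpi(s)$, where $\varpi$ is a finite positive measure with compact support in $(s_0,\infty)$, then on $\Sigma$
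\begin{equation}
m_T^{\rm II}(t)\le m_T^{\rm I}(t)\quad\hbox{at every time }t .
\label{res1}
\end{equation}
For any inward displacement $\xi\le0$ in the class described at the end of section 4,
\begin{equation}
\int_0^\infty e^{-st}\left(m_T^{\rm II}-m_T^{\rm I}\right)dt\le0\quad\hbox{for every }s>s_0 .
\label{res2}
\end{equation}
Both inequalities are reversed for expansion. If $\alpha_{\rm I}<\alpha_{\rm II}$ everywhere, equality in (\ref{res1}) requires that no heat flow in sphere I.}
\medskip

The same form controls instability. Let the surface now move under a constant, possibly zero, external pressure. A mode $e^{st}X$ satisfies $Q_s(X,\cdot)=0$ on the subspace $Y(r_\Sigma)=0$. The imaginary part of $Q_s(X,\bar X)=0$ shows that $s$ is real if ${\rm Re}\,s>0$.

On that subspace, the lowest eigenvalue of $Q_s$ relative to $\int|X|^2r^{-2}dr$ is attained, by compactness. It is continuous and strictly increasing for $s>0$, and positive for large $s$. Its zero, if there is one, is the largest growth rate $s_*$. Since $Q_s^{\rm II}\le Q_s^{\rm I}$, we have $s_*^{\rm II}\ge s_*^{\rm I}$.

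For equal conductivities put $d=\max_r(\tau_{\rm I}-\tau_{\rm II})/N$, so that $M_{22}^{\rm I}\le M_{22}^{\rm II}+d\,D_{22}$. The number $\tilde s=s/(1+sd)$ satisfies $\tilde s\le s$ and $\tilde s+d\tilde s^2\le s$. Hence $Q^{\rm I}_{\tilde s}\le Q^{\rm II}_s$, and for unstable spheres
\begin{equation}
0\le\frac1{s_*^{\rm I}}-\frac1{s_*^{\rm II}}\le\max_r\frac{\tau_{\rm I}-\tau_{\rm II}}{N}.
\label{efold}
\end{equation}

\section{The Tolman mass on the relaxation time scale}

When the relaxation time is short compared with the hydrostatic time, (\ref{mTs}) can be evaluated in closed form. Put
\begin{equation}
\kappa=\epsilon\kappa_1,\qquad\tau=\epsilon\tau_1,\qquad\omega_\Sigma=\epsilon\,\omega_1(t/\epsilon),
\label{scale}
\end{equation}
and let $\epsilon\to0$. This keeps $\alpha(r)\le1$ and the size of the acceleration fixed. The function $\omega_1$ is smooth, vanishes for negative argument and has bounded derivatives.

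Let $s=z/\epsilon$, $x=(r_\Sigma-r)/\epsilon$ and ${\bf B}={\bf M}+{\bf D}/s$. At fixed $z$ and $r$ the matrix ${\bf B}$ is independent of $\epsilon$, and
\begin{equation}
\epsilon Q_s=\int_0^{r_\Sigma/\epsilon}\left[X_x^T{\bf A}\tilde X_x+X^T(z^2{\bf B}-\epsilon^2{\bf V})\tilde X\right]dx .
\end{equation}
Let $Q^0$ be the form on $0<x<\infty$ obtained by dropping ${\bf V}$ and freezing ${\bf A}$ and ${\bf B}$ at $\Sigma$. Let $X^0$ and $\Lambda^0$ be the corresponding solution and value of (\ref{Lam}). The frozen problem is a relativistic counterpart of the thermoelastic half-space of Lord and Shulman \cite{LS}.

We first estimate the error on the line ${\rm Re}\,z=1$. For $\epsilon Q_s$ we use the norm $\|X\|^2=\int(|X_x|^2+|X|^2)r^{-2}dx$, and for $Q^0$ the usual $H^1$ norm. The matrix $r^2({\bf M}+\epsilon{\bf D})$ is uniformly positive, even where $\alpha=1$. By (\ref{coer}), for small $\epsilon$ both forms have coercivity constant at least $C^{-1}|z|^{-1}$, and they are bounded by $C|z|^2$. Here and below $C$ is independent of $\epsilon$ and $z$. Subtracting a fixed function of $x$ which carries the boundary value, we get
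\begin{equation}
\|X_s\|+\|X^0\|\le C|z|^3 .
\end{equation}
The function $X^0$ decays exponentially, being an $H^1$ solution of an equation with constant coefficients. The product $xX^0$ vanishes at $x=0$ and solves the frozen equation with source $-2{\bf A}_\Sigma X^0_x$. Therefore $\|xX^0\|\le C|z|^4$.

Put $f=r^2/r_\Sigma^2$ and extend $X_s$ by zero beyond the centre. By (\ref{Lam}),
\begin{equation}
\epsilon\Lambda=\epsilon Q_s(X_s,fX^0),\qquad\Lambda^0=Q^0(X_s,X^0).
\end{equation}
The coefficients in these two integrals satisfy
\[
|f{\bf A}-{\bf A}_\Sigma|+|f{\bf B}-{\bf B}_\Sigma|\le C\epsilon x,\qquad|f_x{\bf A}|\le C\epsilon/r,\qquad|f{\bf V}|\le C .
\]
Subtracting and applying the Cauchy--Schwarz inequality, we find
\begin{equation}
|\epsilon\Lambda-\Lambda^0|\le C\epsilon|z|^2\|X_s\|\left(\|X^0\|+\|xX^0\|\right)\le C\epsilon|z|^9 .
\label{err}
\end{equation}

We now compute $\Lambda^0$. It is holomorphic for ${\rm Re}\,z>0$, so real $z$ suffices. From here to the end of this section all coefficients are taken on $\Sigma$. The matrix $G={\bf A}^{-1}{\bf B}$ has positive eigenvalues, and
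\begin{equation}
X^0=e^{-zx\sqrt G}\begin{pmatrix}1\\0\end{pmatrix},\qquad\Lambda^0=z({\bf A}\sqrt G)_{11},\qquad
\sqrt G=\frac{G+\sqrt{\det G}\,{\bf 1}}{({\rm tr}\,G+2\sqrt{\det G})^{1/2}} .
\end{equation}
Let $\eta=Nt$ be proper time on $\Sigma$, and $\varsigma=s/N$ its Laplace variable. Define $v$ by $A_{22}/B_{22}=(N/a)^2v^2$, that is,
\begin{equation}
\frac1{v^2}=g+\frac h\varsigma,\qquad g=\frac{w}{n^2T\psi_n}\,\frac{1-\alpha}{\alpha},\qquad h=\frac{w^2}{\kappa n^2T^2\psi_n}.
\label{gh}
\end{equation}
Then $\det G=(a/N)^4/(c_1v)^2$ and ${\rm tr}\,G=(a/N)^2(c_0^2+v^2)/(c_1v)^2$, whence
\begin{equation}
\Lambda^0=\frac{zw}{r_\Sigma^2}\,F,\qquad F=\frac{c_0^2+c_1v}{\sqrt{c_0^2+2c_1v+v^2}} .
\label{F}
\end{equation}

Define a kernel $k(\eta)$ by
\begin{equation}
\int_0^\infty e^{-\varsigma\eta}\,k(\eta)\,d\eta=\frac{F}{\varsigma^2}.
\label{k}
\end{equation}
For large $\varsigma$, $F$ is a convergent power series in $\varsigma^{-1}$ if $\alpha<1$, and in $\varsigma^{-1/2}$ if $\alpha=1$. Termwise inversion gives a series for $k$ which converges for all $\eta$. Thus $k$ is analytic for $\eta>0$, and $k/\eta\to F_\infty$ as $\eta\to0$. Here $F_\infty$ is the value of (\ref{F}) at $v=g^{-1/2}$, with $F_\infty=c_1$ if $g=0$.

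Since $\dot\xi=N^2\omega_\Sigma$, we have $\xi=\epsilon^2\xi_1(t/\epsilon)$, where $\hat\xi_1$ decays faster than any power on ${\rm Re}\,z=1$. We insert (\ref{err}) and (\ref{F}) in (\ref{mTs}) and invert along that line. For bounded $t/\epsilon$ this gives
\begin{equation}
\Delta m_T=-4\pi r_\Sigma^3(\rho+P)\int_0^\eta k(\eta-\tilde\eta)\,\frac{d^2\omega_\Sigma}{d\tilde\eta^2}\,d\tilde\eta+O(\epsilon^2).
\label{kernel}
\end{equation}
The displayed term is of order $\epsilon$. For a constant acceleration switched on abruptly, as in \cite{HeDP}, the integral reduces to $k(\eta)\,d\omega_\Sigma/d\eta$.

It remains to find how $k$ depends on $\alpha$. Differentiation of (\ref{F}) gives
\[
\frac{dF}{dv}=-\frac{(c_0^2-c_1^2)\,v}{(c_0^2+2c_1v+v^2)^{3/2}} .
\]
With $L=g\varsigma+h$, so that $v^2=\varsigma/L$, it follows that
\begin{equation}
\frac{\partial}{\partial g}\frac F{\varsigma^2}=\frac{c_0^2-c_1^2}{2}\,\Phi,\qquad
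\frac{\partial}{\partial h}\frac F{\varsigma^2}=\frac{c_0^2-c_1^2}{2}\,\frac\Phi\varsigma,
\label{dF}
\end{equation}
where
\begin{equation}
\Phi=L^{-1/2}\left[c_0^2L+2c_1\sqrt{\varsigma L}+\varsigma\right]^{-3/2}.
\label{Phi}
\end{equation}

Recall that a function on $(0,\infty)$ is completely monotone if its $l$-th derivative has the sign $(-1)^l$ for every $l\ge0$. We need three standard facts \cite{Fe}. These functions are exactly the Laplace transforms of positive measures. Their products are completely monotone. So is a completely monotone function of a positive function whose derivative is completely monotone.

Now $\sqrt{\varsigma L}$ is increasing, and
\begin{equation}
-\frac{d^2}{d\varsigma^2}\sqrt{\varsigma L}=\frac{h^2}{4}\,\varsigma^{-3/2}L^{-3/2}
\end{equation}
is completely monotone. The bracket in (\ref{Phi}) thus has a completely monotone derivative, so $\Phi$ and $\Phi/\varsigma$ are completely monotone.

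By (\ref{order}) and (\ref{gh}), $g_{\rm I}\ge g_{\rm II}$ and $h_{\rm I}\ge h_{\rm II}$. Integrating (\ref{dF}) between these values shows that $(F_{\rm I}-F_{\rm II})/\varsigma^2$ is completely monotone, that is, $k_{\rm I}\ge k_{\rm II}$. Moreover $F\to c_0$ as $g,h\to\infty$, and $F\to c_1$ as $g,h\to0$. We have obtained our second result.

\medskip\noindent
{\it For fluids obeying (\ref{order}), and for every $\eta\ge0$,
\begin{equation}
c_1\eta\le k_{\rm II}(\eta)\le k_{\rm I}(\eta)\le c_0\eta .
\label{kord}
\end{equation}
Consequently, if the inward acceleration of the surface does not weaken ($d^2\omega_\Sigma/d\eta^2\le0$), the leading term of (\ref{kernel}) is at every instant no larger for sphere II than for sphere I. It is strictly smaller once the motion has begun, provided that $P_n\ne0$ and $\alpha_{\rm I}<\alpha_{\rm II}$ on $\Sigma$.}
\medskip

Strictness holds because $k_{\rm I}-k_{\rm II}$ is then analytic, non-negative and of positive initial slope, so that it can vanish only at isolated points.

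\section{The Tolman mass for a given initial state}

We now fix the initial state, and allow the force $R$ to be finite. Consider a region $r\le r_1$ of the fluid with $2m<r$, and normalize time by $Na=1$ at $r_1$. Let $\kappa$ and $\tau$ scale as in (\ref{scale}), with $\kappa_1$, $\tau_1$ and $S$ analytic functions of $(\rho,n)$.

The initial $E$ and $\bar n$ are even analytic functions of $r$, independent of $\epsilon$. The initial $j$ and $q$ are $\epsilon$ times odd analytic functions, possibly zero. This includes both the static and the slowly evolving initial conditions of \cite{HeDP}. We assume $\alpha\neq1$ on $[0,r_1]$, but allow $\alpha>1$. A superscript $0$ will denote the perfect fluid solution with the same initial $E$, $\bar n$ and $j$.

We first show that the solution exists for $0\le t\le\epsilon t_1$, for any fixed $t_1$ and small $\epsilon$. Take $U=(E,\bar n,j,q)$ as unknowns. Near $j=q=0$ they determine $\rho$, $n$ and $\omega$ analytically, while $a$ and $N$ follow from radial integrals. Equations (\ref{m}), (\ref{mom}) and (\ref{bar}) give the time derivatives of $E$, $j$ and $\bar n$. Equation (\ref{IS}) can then be solved for $\dot q$, whose coefficient at $j=q=0$ is $\tau(1-\alpha)/N$. Thus
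\begin{equation}
\dot U={\cal F}[U]-\epsilon^{-1}\left(0,0,0,q\,{\cal G}[U]\right),
\end{equation}
where ${\cal F}$ is of first order in $\partial_r$, and ${\cal G}$ contains no derivatives.

Let $U_0$ consist of the initial $E$ and $\bar n$, with $j=q=0$. Put $U=U_0+\epsilon W$. Then
\begin{equation}
\frac{\partial W}{\partial(t/\epsilon)}={\cal F}[U_0]-\left(0,0,0,W_4\,{\cal G}[U_0]\right)+\epsilon\,{\cal H}[W].
\label{W}
\end{equation}
We work with functions of the stated parities, bounded and holomorphic within a distance $b$ of $[-r_1,r_1]$. Division of odd functions by $r$ and the radial integrals are bounded operations on these spaces. Hence, on bounded sets, ${\cal H}$ is bounded and Lipschitz from width $b$ to width $\tilde b<b$, with constants $C/(b-\tilde b)$ uniformly in $\epsilon$.

The other terms of (\ref{W}) form a linear ordinary differential equation at each $r$. We remove them by variation of constants, which involves only bounded factors for $t/\epsilon\le t_1$. The abstract Cauchy--Kovalevskaya theorem \cite{Ni} states that an evolution equation with the above bounds has a unique solution in a narrower neighbourhood, for a time which depends only on those bounds. The factor $\epsilon$ in front of ${\cal H}$ multiplies that time by $1/\epsilon$, so it exceeds $t_1$ for small $\epsilon$. The same argument applies to the perfect fluid. All the estimates below may therefore be differentiated in $r$.

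The first two terms on the right of (\ref{W}) reproduce (\ref{lin}) and (\ref{q}). With all coefficients evaluated at $t=0$, and up to $O(\epsilon^2)$,
\begin{equation}
j=j(0)-\frac NaR\,t,\qquad q=q_\infty+\left[q(0)-q_\infty\right]e^{-Nt/[\tau(1-\alpha)]},
\label{jq}
\end{equation}
where $q_\infty=\kappa nT^2\psi'/(wa)$.

In both solutions $j$ and $\omega$ are $O(\epsilon)$, so $E$, $\bar n$, $p$, $P$, $a$ and $N$ stay within $O(\epsilon^2)$ of their values in $U_0$. Equation (\ref{mom}) then gives $j-j^0=O(\epsilon^3)$, and (\ref{m}) gives
\begin{equation}
m-m^0=O(\epsilon^4),\qquad E-E^0=O(\epsilon^4).
\label{mm0}
\end{equation}
Since $\omega-\omega^0=-q/w+O(\epsilon^3)$, equation (\ref{bar}) yields
\begin{equation}
\bar n-\bar n^0=\frac1{r^2a}\left(\frac{r^2Nn}{w}\int_0^tq\,dt\right)'+O(\epsilon^4).
\end{equation}
Next, expanding (\ref{Epj}),
\begin{equation}
p=P(E,\bar n)+(1-P_\rho)\frac{j^2-q^2}{w}-\frac{nP_n}{2w^2}(j-q)^2+O(\epsilon^4).
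\end{equation}
Hence $p-p^0=\Pi+O(\epsilon^3)$, where, with $j$ and $q$ given by (\ref{jq}),
\begin{equation}
\Pi=P_n\left[\frac1{r^2a}\left(\frac{r^2Nn}{w}\int_0^tq\,dt\right)'+\frac{n\,q(2j-q)}{2w^2}\right]-(1-P_\rho)\frac{q^2}{w}.
\label{Pi}
\end{equation}
Inserting this in (\ref{N}) and (\ref{mT}) gives our third result.

\medskip\noindent
{\it Under the assumptions of this section, for $0\le t\le\epsilon t_1$ and $r\le r_1$,
\begin{equation}
m_T-m_T^0=4\pi r^3Na\,\Pi-m_T\int_r^{r_1}4\pi\tilde ra^2\,\Pi\,d\tilde r+O(\epsilon^3).
\label{mTfin}
\end{equation}
The displayed terms are of order $\epsilon^2$ and contain the whole dependence on $\alpha$ at that order.}
\medskip

The integral in (\ref{mTfin}) is the change of the redshift factor between $r$ and $r_1$. It is absent if the mass of a core is referred to clocks on its own surface, that is, for $m_T/(Na)$. For a small core released from rest, this mass changes by $4\pi r^3\Pi(t,0)$, where
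\begin{equation}
\Pi(t,0)=\frac{3n^2TN}{w}\,P_n\,\psi''\;\alpha\tau\int_0^t\left(1-e^{-N\tilde t/[\tau(1-\alpha)]}\right)d\tilde t .
\label{centre}
\end{equation}
For $\alpha<1$, the factor which follows $\psi''$ is positive. It increases with $\alpha$ in the sense of (\ref{order}), as one sees by writing it in terms of $\kappa$ and $(1-\alpha)/\alpha$. For $\alpha>1$ it is negative.

\section{Discussion}

The sign in (\ref{res1}) and (\ref{kord}) has a simple origin. For an insulated sphere, the change of the mass function on $\Sigma$ is the work done on the surface, which to first order does not involve $\alpha$. So $\alpha$ acts on the Tolman mass only through the pressure. A larger $\alpha$ lets heat respond more readily to compression, and this softens the sphere.

The conclusion of \cite{HeDP} that $\alpha$ favours instability is thus correct, as (\ref{efold}) shows, but what the sphere loses is pressure support. The effect is also limited. At fixed conductivity, going all the way to the critical point shortens the $e$-folding time by at most the largest value of $\tau(1-\alpha)/N$.

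Equation (\ref{centre}) answers the question for the initial data of \cite{HeDP}. For a static start, the relation between $\dot q$ and $\dot\omega$ used there amounts to $(TN)'=0$. By (\ref{R}), a centre which begins to collapse with $R'(0)>0$ then has $\psi''>0$. Its active mass grows with $\alpha$ if $P_n>0$, and decreases if $P_n<0$. The second case includes every ideal gas $P=(\gamma-1)(\rho-m_0n)$ with $\gamma>1$ and $m_0>0$.

For $P=P(\rho)$ only the term $-(1-c_0^2)q^2/w$ survives in (\ref{Pi}), and it has the same sign for collapse and expansion. In all cases the mass function is unaffected at this order, by (\ref{mm0}).

The critical point also acquires a precise meaning. The instantaneous response of the Tolman mass in (\ref{kernel}) is $-4\pi r_\Sigma^3(\rho+P)F_\infty\,\omega_\Sigma$. As $\alpha$ goes from $0$ to $1$, $F_\infty$ falls from $c_0$ to $c_1$. At the critical point, therefore, the first response is already that of a perfect conductor, and nothing diverges. For a non-relativistic monatomic gas $c_1/c_0=\sqrt{3/5}$.

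The kernel does not continue beyond that point when $P_n\ne0$. If $\alpha>1$, then $v$ is imaginary for large real $\varsigma$, and
\begin{equation}
F^2=c_0^2-\frac{(c_0^2-c_1^2)v^2}{c_0^2+2c_1v+v^2}
\end{equation}
is not real, so that no real $k$ satisfies (\ref{k}).

Causality \cite{HL} stops the fluid earlier. By (\ref{sys}), the characteristic speeds obey $c^4-(c_0^2+1/g)c^2+c_1^2/g=0$. For $c_0<1$ they do not exceed the speed of light exactly when $1/g\le(1-c_0^2)/(1-c_1^2)$. Hence any causal fluid satisfies
\begin{equation}
\frac{c_0^2+c_*}{1+c_*}\le F_\infty\le c_0,\qquad c_*=c_1\sqrt{\frac{1-c_0^2}{1-c_1^2}} ,
\end{equation}
and the lower bound is attained when the faster characteristic is luminal.

Some condition on the motion is needed for the ordering to hold at every instant. At equal conductivities $k_{\rm I}-k_{\rm II}$ is integrable, because $\Phi$ is finite at $\varsigma=0$. Unless it vanishes, it must first rise and later fall. The ordering can then be reversed for a while if the acceleration is switched off, although (\ref{res2}) continues to hold.

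Finally, sections 5 and 6 are linear in the displacement and assume an insulated surface. Section 7 allows finite departures from equilibrium and heat flow across any core, but it requires analytic data and times of the order of $\tau$. Viscosity, anisotropic pressure and the nonlinear evolution over longer times are not covered.

\end{document}
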